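\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[]{A short proof of the Hermite-Hadamard inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $f \geq 0$ is subharmonic on a bounded convex domain $\Omega \subset \mathbb{R}^n$. We give a short, self-contained proof of
$$ \frac{1}{|\Omega|} \int_{\Omega} f \, dx \leq \frac{n}{|\partial \Omega|} \int_{\partial \Omega} f \, d\sigma.$$
Beck et al.\ established this with a constant of order $n^{3/2}$ and Larson with the constant $n$, in both cases through gradient estimates for the torsion function. Our proof applies Green's identity once, with an explicit weight, and needs no smoothness of the boundary. A computation on a thin simplex shows that $n$ is optimal even for convex $f$. It also recovers the sharp inequality of Beck et al.\ for nested convex domains.
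\end{abstract}

\maketitle

\section{Introduction}
\subsection{Convex functions.} The mean of a convex function over an interval is at most the mean of its two endpoint values. This is the Hermite-Hadamard inequality. On a bounded convex domain $\Omega \subset \mathbb{R}^n$, one may ask for
\begin{equation} \label{hh}
\frac{1}{|\Omega|} \int_{\Omega} f \, dx \leq \frac{c_n}{|\partial \Omega|} \int_{\partial \Omega} f \, d\sigma
\end{equation}
for all convex $f \geq 0$, with $c_n$ independent of $\Omega$. Pasteczka \cite{past} observed that the constant $1$ would force $\Omega$ and $\partial \Omega$ to have the same centroid, so a larger constant is needed when $n \geq 2$. Steinerberger \cite{stein} proved \eqref{hh} with $c_n = 2n^{n+1}$. Beck, Brandolini, Burdzy, Henrot, Langford, Larson, Smits \& Steinerberger \cite{beck} showed that the best constant satisfies
\begin{equation} \label{old}
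n-1 \leq c_n \leq \begin{cases} n^{3/2} & \mbox{for odd } n, \\ \frac{n^2+n}{\sqrt{n+2}} & \mbox{for even } n. \end{cases}
\end{equation}

\subsection{Subharmonic functions.} The main theorem of \cite{beck} is that the upper bound in \eqref{old} holds for all positive subharmonic functions. Following \cite{lu, nicu}, the proof integrates $f$ against the Laplacian of the torsion function $u$, which solves $-\Delta u = 1$ in $\Omega$ and vanishes on $\partial \Omega$. The problem then becomes one of bounding $|\nabla u|$. This is done with the $P$-function estimate $\|\nabla u\|_{\infty}^2 \leq 2\|u\|_{\infty}$ (see Sperb \cite{sperb}), a comparison with a slab, and Steinhagen's inequality between width and inradius. Larson \cite{larson} replaced the last two steps by a heat kernel inequality of Ba\~nuelos \& Kr\"oger \cite{ban} and found that the best constant for subharmonic functions is $n$. His argument yields the following estimate.

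\begin{proposition}
Let $\Omega \subset \mathbb{R}^n$ be a bounded convex domain with inradius $r$. If $f : \overline{\Omega} \rightarrow [0,\infty)$ is upper semicontinuous and is subharmonic in $\Omega$, then
\begin{equation} \label{inr}
\int_{\Omega} f \, dx \leq r \int_{\partial \Omega} f \, d\sigma.
\end{equation}
\end{proposition}

For smooth boundaries, \eqref{inr} is older than both \cite{beck} and \cite{larson}. It is a special case of estimates on Riemannian manifolds by Guerini \& Savo \cite[Theorem 3.1]{guerini} and Raulot \& Savo \cite[Theorem 10]{raulot}, and this is the work closest to ours. Writing $d$ for the distance to the boundary, Raulot \& Savo derive a distributional differential inequality for $F(t) = \int_{\{d>t\}} f$. They use the coarea formula, the splitting of the measure $\Delta d$ into a regular part and a part on the cut locus, and Savo's mean-value lemma \cite{savo}.

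We will prove \eqref{inr} by Green's identity with the weight $rd - d^2/2$. This is the torsion function of a slab of width $2r$, written in terms of the distance to the boundary and transplanted to $\Omega$. Test functions of this kind go back at least to P\'olya \cite{polya}. The use of $\Delta d \leq 0$ is shared with \cite{guerini, raulot}: formally, our computation is their inequality $F'' \geq 0$ integrated against $r-t$. What we add is that on a convex domain this can be done in one step with smooth functions, because concavity survives convolution. No boundary value problem, maximum principle, level set or cut locus enters.

\section{The Results}
The first result is the main theorem of \cite{beck} with Larson's constant.

\begin{theorem}
Let $\Omega \subset \mathbb{R}^n$ be a bounded convex domain. If $f : \overline{\Omega} \rightarrow [0,\infty)$ is upper semicontinuous and is subharmonic in $\Omega$, then
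$$ \frac{1}{|\Omega|} \int_{\Omega} f \, dx \leq \frac{n}{|\partial \Omega|} \int_{\partial \Omega} f \, d\sigma.$$
\end{theorem}

Since $n \leq n^{3/2}$ and $\sqrt{n+2} \leq n+1$, this contains the upper bound in \eqref{old} in every dimension. Boundary values in the sense of Sobolev traces are also allowed, see \S 3.2. The only facts we quote are Green's identity and the divergence theorem on a bounded convex (hence Lipschitz) domain, the almost everywhere differentiability of Lipschitz functions, and standard properties of mollifiers.

\begin{theorem}
The constant $n$ in Theorem 1 cannot be lowered, even if $f$ is required to be convex.
\end{theorem}

Thus $c_n = n$ for both classes of functions, which includes the lower bound and the monotonicity in $n$ proved in \cite[Theorem 2]{beck}. Sharpness for subharmonic functions is due to Larson \cite{larson}. For convex functions, the best earlier lower bound we know of in general dimension is $n-1$. Our example also gives the geometric lemma of \cite{beck}, which was proved there with mixed volumes.

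\begin{lemma}
As $\Omega_2 \subset \Omega_1$ range over nested bounded convex domains in $\mathbb{R}^n$,
$$ \sup \frac{|\partial \Omega_1|}{|\Omega_1|} \frac{|\Omega_2|}{|\partial \Omega_2|} = n.$$
\end{lemma}

We do not revisit the separate estimate in terms of $|\Omega|^{1/n}$ in \cite[Theorem 3]{beck}, or the equality case treated in \cite{larson}.

\section{Proof of Theorem 1}
Throughout, $\nu$ is the outward unit normal, and $\eta_{\varepsilon} \geq 0$ is a smooth radial mollifier of integral $1$ supported in the ball of radius $\varepsilon$.

\subsection{Smooth functions.} We first prove \eqref{inr} when $f$ is smooth near $\overline{\Omega}$.

\begin{proof}
A ball lies in $\Omega$ exactly when it lies in every supporting half-space. The distance to the boundary is therefore the restriction to $\overline{\Omega}$ of
$$ d(x) = \min_{|e|=1} \ell_e(x), \qquad \mbox{where} \quad \ell_e(x) = \max_{y \in \overline{\Omega}} \, (y-x) \cdot e, \quad x \in \mathbb{R}^n.$$
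Outside $\overline{\Omega}$ this function is negative, so $d \leq r$ everywhere. Each $\ell_e$ is affine with a gradient of length $1$. Hence $d$ is concave and $1$-Lipschitz, and $|\nabla d| = 1$ at each point of differentiability, since some $\ell_e$ touches $d$ from above there.

The smooth function $\rho = d * \eta_{\varepsilon}$ inherits the properties $\rho \leq r$, $|\nabla \rho| \leq 1$ and concavity. In particular $\Delta \rho \leq 0$. The weight $w = r\rho - \rho^2/2$ thus satisfies
$$ |\nabla w| = (r-\rho)|\nabla \rho| \leq r - \rho, \qquad -\Delta w = |\nabla \rho|^2 - (r-\rho)\Delta \rho \geq |\nabla \rho|^2.$$
Since $f \geq 0$, Green's identity gives
\begin{align*}
\int_{\Omega} \left( f |\nabla \rho|^2 + w \Delta f \right) dx &\leq \int_{\Omega} \left( -f \Delta w + w \Delta f \right) dx \\
&= \int_{\partial \Omega} \left( -f \frac{\partial w}{\partial \nu} + w \frac{\partial f}{\partial \nu} \right) d\sigma \\
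&\leq \int_{\partial \Omega} \left( (r-\rho) f + w \frac{\partial f}{\partial \nu} \right) d\sigma.
\end{align*}
Let $\varepsilon \rightarrow 0$. Then $\rho \rightarrow d$ uniformly, so $\rho$ and $w$ tend to $0$ uniformly on $\partial \Omega$. Also $|\nabla \rho| = |(\nabla d) * \eta_{\varepsilon}| \rightarrow 1$ boundedly almost everywhere. We obtain
$$ \int_{\Omega} f \, dx + \int_{\Omega} \left( rd - \frac{d^2}{2} \right) \Delta f \, dx \leq r \int_{\partial \Omega} f \, d\sigma.$$
The second integral is nonnegative because $0 \leq d \leq r$ and $\Delta f \geq 0$ in $\Omega$.
\end{proof}

\subsection{The general case.}
\begin{proof}[Proof of the Proposition and of Theorem 1]
Put the origin at the center of a ball of radius $r$ contained in $\Omega$. For $0 < \lambda < 1$, the function $f_{\lambda}(x) = f(\lambda x)$ is subharmonic in a neighborhood of $\overline{\Omega}$. For small $\varepsilon$, the functions $f_{\lambda} * \eta_{\varepsilon}$ are smooth, nonnegative and subharmonic near $\overline{\Omega}$, and they decrease pointwise to $f_{\lambda}$ as $\varepsilon \downarrow 0$ (see \cite[Chapter 3]{armitage}). By \S 3.1 and dominated convergence,
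$$ \lambda^{-n} \int_{\lambda \Omega} f \, dx = \int_{\Omega} f_{\lambda} \, dx \leq r \int_{\partial \Omega} f(\lambda x) \, d\sigma(x).$$
Upper semicontinuity implies that $f$ is bounded and that $\limsup_{\lambda \uparrow 1} f(\lambda x) \leq f(x)$. Letting $\lambda \uparrow 1$ and using Fatou's lemma proves \eqref{inr}.

It remains to use a classical bound on $r$. At almost every $x \in \partial \Omega$ there is a tangent hyperplane. It does not cut the inscribed ball, so $x \cdot \nu \geq r$. By the divergence theorem,
\begin{equation} \label{vol}
r |\partial \Omega| \leq \int_{\partial \Omega} x \cdot \nu \, d\sigma = n |\Omega|.
\end{equation}
Theorem 1 follows from \eqref{inr} and \eqref{vol}.
\end{proof}

Suppose instead that $f \geq 0$ is subharmonic in $\Omega$, belongs to $W^{1,1}(\Omega)$, and has its trace as boundary values. Then $f_{\lambda} * \eta_{\varepsilon} \rightarrow f_{\lambda}$ and $f_{\lambda} \rightarrow f$ in $W^{1,1}(\Omega)$, and the continuity of the trace gives the same conclusions.

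\section{Proof of Theorem 2}
Flat simplices also serve as examples in \cite{beck, larson}. We take one whose highest point lies above a vertex of its base, since a convex function can concentrate there.

\begin{proof}
For $n=1$, take $f = 1$. For $n \geq 2$, let $h(x) = 1 - x_1 - \dots - x_{n-1}$ and
\begin{align*}
T &= \left\{ x \in \mathbb{R}^{n-1} : x_1, \dots, x_{n-1} > 0, ~ h(x) > 0 \right\}, \\
S_{\varepsilon} &= \left\{ (x,y) \in T \times \mathbb{R} : 0 < y < \varepsilon h(x) \right\}.
\end{align*}
For an integer $k \geq 0$, the function $f(x,y) = h(x)^k$ is convex and positive on the simplex $S_{\varepsilon}$. Iterated integration gives
$$ I_k := \int_T h^k \, dx = \frac{k!}{(n-1+k)!}.$$
The boundary of $S_{\varepsilon}$ consists of the base $T$, a graph over $T$ with slope $\mathcal{O}(\varepsilon)$, and vertical facets of area $\mathcal{O}(\varepsilon)$. Hence
$$ \int_{S_{\varepsilon}} f \, dx \, dy = \varepsilon I_{k+1}, \qquad \int_{\partial S_{\varepsilon}} f \, d\sigma = 2 I_k + \mathcal{O}(\varepsilon).$$
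The case $k=0$ gives $|S_{\varepsilon}| = \varepsilon I_1$ and $|\partial S_{\varepsilon}| = 2I_0 + \mathcal{O}(\varepsilon)$. As $\varepsilon \rightarrow 0$, the mean of $f$ over $S_{\varepsilon}$ divided by its mean over $\partial S_{\varepsilon}$ therefore tends to
$$ \frac{I_0}{I_1} \frac{I_{k+1}}{I_k} = n \, \frac{k+1}{k+n}.$$
This is arbitrarily close to $n$ for large $k$.
\end{proof}

\section{Proof of the Geometric Lemma}
\begin{proof}
The upper bound is obtained as in \cite{beck}. If $r_2 \leq r_1$ are the two inradii, then \eqref{inr} with $f=1$ and \eqref{vol} give
$$ \frac{|\Omega_2|}{|\partial \Omega_2|} \leq r_2 \leq r_1 \leq n \frac{|\Omega_1|}{|\partial \Omega_1|}.$$
For $n=1$, equality holds when $\Omega_1 = \Omega_2$. For $n \geq 2$, fix $0<s<1$ and take $\Omega_1 = S_{\varepsilon}$ and $\Omega_2 = S_{\varepsilon} \cap (sT \times \mathbb{R})$. Since $h > 1-s$ on $sT$, the computation in \S 4 gives
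$$ \frac{|\partial \Omega_1|}{|\Omega_1|} = \frac{2n + \mathcal{O}(\varepsilon)}{\varepsilon}, \qquad \frac{|\Omega_2|}{|\partial \Omega_2|} \geq \frac{\varepsilon (1-s) |sT|}{2|sT| + \mathcal{O}(\varepsilon)}.$$
Letting $\varepsilon \rightarrow 0$ shows that the supremum is at least $n(1-s)$, and $s$ is arbitrary.
\end{proof}

\end{document}
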